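\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,bm,hyperref}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{The already unified theory of gravity and the massive spin-1 field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A field is unified with gravity in the sense of Rainich, Misner and Wheeler if it can be recovered from the metric and eliminated from the field equations. This is carried out locally for the real Proca field in four-dimensional General Relativity. Where $G_{\alpha\beta}+\Lambda g_{\alpha\beta}$ has rank at least two, a closed formula gives the field as a sum of two curvature covectors, each known up to sign. Necessary and sufficient conditions on the metric follow. They cover every timelike field, whose line element field, mass and cosmological constant are then all expressed through the curvature. The two cases of rank one, dust and null radiation, both occur and are decided by a finite elimination. It follows that the Proca field inherits every Killing symmetry where the rank is at least two, and that static black holes carry no real Proca hair, whatever its time dependence. An exact wave shows that inheritance can fail at rank one.
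\end{abstract}

\section{Introduction}
Einstein sought to unify gravity with electromagnetism by enlarging the geometry of spacetime. In 1925, Rainich \cite{Rai} showed that no enlargement is needed for a non-null Maxwell field. The metric determines that field up to a constant duality rotation, and the Einstein-Maxwell equations become conditions on the metric alone. Misner and Wheeler \cite{MW} called this the already unified theory. It has since been extended to scalar fields \cite{Kuch}, perfect fluids \cite{CF} and null Maxwell fields \cite{Torre}. These results are collected and generalized in Ref.~\cite{KT}, and an $SU(2)$ version of the problem is treated in Ref.~\cite{Liu}.

Less is known for the massive spin-1 field. Bi\v{c}\'ak \cite{Bic} studied its geometrization in Kibble's theory, where the geometry has torsion. Horton and Dewdney \cite{HD} computed the eigenvalues of its energy-momentum tensor. More recently, Nash \cite{Nash} proposed to unify it with gravity by identifying it with the line element field of the metric. I know of no earlier Rainich conditions for the Einstein-Proca equations. This paper supplies them.

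\section*{The line element field}
A line element field is a pair $(\bm X,-\bm X)$ of nowhere vanishing vectors. In Ref.~\cite{Nash}, $\bm X$ is collinear with the unit vector in the decomposition $g=g^{+}-2u\otimes u$, where $g^{+}$ is Riemannian. The equation $\square X=k^{2}X$ is then written as a Proca equation whose current is built from $\pounds_{X}g$ and the Ricci tensor, and gravity is described by a modified Einstein equation.

The vector remains an independent variable in that description. The decomposition cannot select it, because $g+2u\otimes u$ is Riemannian for every unit timelike $u$. It is shown below that the curvature does select it. The setting is ordinary General Relativity with a source-free Proca field, and the modified equation is not used. The field may have any causal character.

\section*{The Einstein-Proca equations}
All fields are real and smooth, and the signature is $+2$. The metric identifies vectors with covectors, and symmetric tensors with endomorphisms. Let $k>0$ be the inverse Compton wavelength, absorb the gravitational constant into $X$, and put
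\[
T:=G+\Lambda g,\qquad K:=dX,\qquad Y:=kX,\qquad s:=Y\cdot Y.
\]
The field equations are
\begin{gather}
T=\tau[K]+Y\otimes Y-\tfrac{s}{2}g,\qquad
\tau[K]_{\alpha\beta}:=K_{\alpha\lambda}K_{\beta}{}^{\lambda}-\tfrac14 g_{\alpha\beta}K_{\mu\lambda}K^{\mu\lambda},\label{E}\\
\nabla^{\alpha}K_{\alpha\beta}=k^{2}X_{\beta}.\label{P}
\end{gather}
The trace of (\ref{E}) gives $s=R-4\Lambda$. The divergence of (\ref{P}) gives the Lorenz constraint $\nabla_{\alpha}X^{\alpha}=0$.

Two standard classifications are needed. First, a Maxwell tensor $\tau=\tau[K]$ has one of the following forms \cite{Exact}, and every tensor of these forms is a Maxwell tensor.
\begin{enumerate}
\item[(a)] $\tau=\rho(g_{\perp}-g_{\Pi})$ with $\rho>0$, where $g_{\Pi}$ and $g_{\perp}$ project onto a timelike plane $\Pi$ and its orthogonal complement. Then $K$ is a combination of the area forms of these planes, with coefficients satisfying $E^{2}+B^{2}=2\rho$.
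\item[(b)] $\tau=l\otimes l$ with $l$ null or zero. Then $K=l\wedge m$ with $m$ a unit spacelike vector orthogonal to $l$, and we put $\rho=0$.
\end{enumerate}
In both cases $\tau^{2}=\rho^{2}$ and $\det(x-\tau)=(x^{2}-\rho^{2})^{2}$.

Second, a symmetric tensor obeys the dominant energy condition if and only if it has one of the orthonormal forms \cite{HE,MM}
\begin{equation}\label{DEC}
\epsilon\,n\otimes n+\sum_{i=1}^{3}p_{i}\,e_{i}\otimes e_{i},\qquad
l\otimes l-\epsilon g_{\Pi}+\sum_{i=2}^{3}p_{i}\,e_{i}\otimes e_{i},
\end{equation}
with $|p_{i}|\le\epsilon$, $n$ timelike, and $l\in\Pi$ null and nonzero. Its eigenvalues $\lambda_{0}\le\lambda_{1}\le\lambda_{2}\le\lambda_{3}$ are real, and $\lambda_{0}=-\epsilon$. The second form is not diagonalizable and has $\lambda_{0}=\lambda_{1}$. Thus such a tensor is fixed, up to a Lorentz transformation, by its eigenvalues and by whether it is diagonalizable. The right-hand side of (\ref{E}) obeys this condition \cite{MM}.

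The paper proceeds as follows. Section 2 recovers $X$ from the curvature and derives the conditions on the metric. Section 3 specializes them to the timelike line element field and discusses the Lorenz constraint. Section 4 treats rank one. Section 5 applies the results to symmetries and black holes. Three exact solutions are verified in Appendix A.

\section{Unifying the Proca field with gravity}
\subsection{Recovery of the vector field}
Let $\adj$ denote the adjugate of an endomorphism. Where $\lambda_{3}>0$, define the curvature tensors
\begin{equation}\label{Ppm}
P_{\pm}:=\frac{\adj(\pm\lambda_{3}-T)}{4\lambda_{3}^{2}}.
\end{equation}

\noindent\textbf{Reconstruction Theorem.} \emph{At a point, let $T=\tau+Y\otimes Y-\frac s2 g$, where $\tau$ is a Maxwell tensor and $s=Y\cdot Y$.}
\begin{enumerate}
\item[(i)] \emph{The eigenvalues of $T$ are $\pm\nu$ and $\pm\rho-\frac s2$, where $\nu\ge|\rho-\frac s2|$. In particular $\nu=\lambda_{3}$.}
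\item[(ii)] \emph{If $T$ has rank at least two, then $\nu>0$ and}
\begin{equation}\label{rec}
Y=Y_{+}+Y_{-},\qquad Y_{\pm}\otimes Y_{\pm}=P_{\pm},\qquad TY_{\pm}=\pm\nu Y_{\pm}.
\end{equation}
\item[(iii)] \emph{Otherwise one of two cases holds. Either $T=s\,n\otimes n$ with $s=2\rho>0$, where $n$ is a unit timelike vector orthogonal to $Y$ and these two vectors span $\Pi$. Or $T=l\otimes l+Y\otimes Y$, where $l$ and $Y$ are multiples of one null vector.}
\end{enumerate}

To prove this, put $\hat x=x+\frac s2$, so that $x-T=\hat x-\tau-Y\otimes Y$. Since $(\hat x-\tau)^{-1}=(\hat x+\tau)/(\hat x^{2}-\rho^{2})$,
\[
1-Y\cdot(\hat x-\tau)^{-1}Y=\frac{x^{2}-\nu^{2}}{\hat x^{2}-\rho^{2}},\qquad
\nu^{2}:=\rho^{2}+Y\cdot\tau Y+\frac{s^{2}}{4}.
\]
Also $(\hat x+\tau)Y=(x+T)Y$. The formulas for the determinant and inverse of a rank-one perturbation now give
\begin{align}
\det(x-T)&=(x^{2}-\nu^{2})(\hat x^{2}-\rho^{2}),\label{det}\\
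\adj(x-T)&=(x^{2}-\nu^{2})(\hat x+\tau)+(x+T)Y\otimes(x+T)Y.\label{adj}
\end{align}
Both identities are polynomial in $x$, so they hold for all $x$. Write $Y=Y_{\Pi}+Y_{\perp}$ in case (a). The two normal forms give, respectively,
\begin{equation}\label{nu}
\nu^{2}=(\rho-\tfrac s2)^{2}+2\rho\,Y_{\perp}\cdot Y_{\perp},\qquad
\nu^{2}=\tfrac{s^{2}}{4}+(l\cdot Y)^{2}.
\end{equation}
This proves (i).

If $\nu>0$, then $T$ has two nonzero eigenvalues and so has rank at least two. Define $Y_{\pm}=(\nu\pm T)Y/2\nu$. Setting $x=\pm\nu$ in (\ref{adj}) gives $Y_{\pm}\otimes Y_{\pm}=P_{\pm}$. The eigenvector property follows from $(x-T)\adj(x-T)=\det(x-T)$.

If $\nu=0$, then (\ref{nu}) forces $Y\in\Pi$ and $s=2\rho$ in case (a), so $T=Y\otimes Y-s\,g_{\Pi}=s\,n\otimes n$. In case (b) it forces $s=0$ and $l\cdot Y=0$, so $l$ and $Y$ lie along one null direction. The rank is at most one in either case. This proves (ii) and (iii).

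\subsection{The algebraic conditions}
\noindent\textbf{Algebraic Theorem.} \emph{A symmetric tensor $T$ has the form assumed in the Reconstruction Theorem if and only if it obeys the dominant energy condition and}
\begin{equation}\label{alg}
(\lambda_{0}+\lambda_{3})(\lambda_{1}+\lambda_{3})=0.
\end{equation}

Necessity follows from (i), which gives $\lambda_{2}=\rho-\frac s2$ and $\{\lambda_{0},\lambda_{1}\}=\{-\nu,-\rho-\frac s2\}$.

For sufficiency, put $\nu=\lambda_{3}$ and write $\{\lambda_{0},\lambda_{1}\}=\{-\nu,\lambda_{*}\}$. Then $|\lambda_{2}|\le\nu$. Set $\rho=(\lambda_{2}-\lambda_{*})/2\ge0$ and $s=-\lambda_{2}-\lambda_{*}$. If $\rho>0$, take $\tau$ of form (a) and choose $Y$ with
\[
2\rho\,Y_{\perp}\cdot Y_{\perp}=\nu^{2}-\lambda_{2}^{2},\qquad
2\rho\,Y_{\Pi}\cdot Y_{\Pi}=\lambda_{*}^{2}-\nu^{2}.
\]
Then $Y\cdot Y=s$. If $\rho=0$, choose $Y\neq0$ with $Y\cdot Y=s$, and choose $l$ with $(l\cdot Y)^{2}=\nu^{2}-\lambda_{2}^{2}$. By (\ref{det}) and (\ref{nu}), the resulting tensor has the same eigenvalues as $T$. If $\lambda_{0}<\lambda_{1}$, it is Lorentz equivalent to $T$ by (\ref{DEC}).

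If $\lambda_{0}=\lambda_{1}$, both forms in (\ref{DEC}) must be realized. Here $s=\nu-\lambda_{2}\ge0$. The choice $\tau=\rho(g_{\perp}-g_{\Pi})$, $Y=\sqrt s\,e_{3}$ with $e_{3}\perp\Pi$ gives the diagonalizable form. Now take a nonzero null $l\in\Pi$. If $\rho>0$, add $l$ to $Y$. If $\rho=0$, take $\tau=l\otimes l$. The eigenvalues do not change, while $T+\nu g$ becomes $2\rho g_{\perp}+Y\otimes Y$ or $l\otimes l+s\,e_{3}\otimes e_{3}$. The first has rank three although zero is a double eigenvalue, and the second has a nilpotent block. Neither is diagonalizable, which completes the proof.

\subsection{The differential conditions}
Suppose that $T$ has rank at least two and satisfies the conditions of the Algebraic Theorem on an open set. Call a point \emph{regular} if $\lambda_{3}$ is smooth near it and each $P_{\pm}$ is either nonzero there or identically zero nearby. The regular points are open and dense, since eigenvalues are smooth where their multiplicities are locally constant.

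By the two theorems above, each $P_{\pm}$ is the square of a covector. Near a regular point it has a smooth root, which is either zero or
\[
Y_{\pm}=P_{\pm}(a,\cdot)\big/\sqrt{P_{\pm}(a,a)}
\]
for any vector field $a$ with $P_{\pm}(a,a)>0$. Up to sign, these roots depend only on the metric and $\Lambda$.

\medskip
\noindent\textbf{Geometrization Theorem.} \emph{Let $T$ have rank at least two. The dominant energy condition and (\ref{alg}) are necessary for a Proca field to exist. If they hold, then on a small connected neighborhood of a regular point the solutions of (\ref{E}) and (\ref{P}) are exactly the fields $X=\pm Y/k$, where $Y$ is one of $Y_{+}+Y_{-}$ and $Y_{+}-Y_{-}$ and satisfies}
\begin{align}
\tau[dY]_{\alpha\beta}&=k^{2}(R_{\alpha\beta}-\Lambda g_{\alpha\beta}-Y_{\alpha}Y_{\beta}),\label{D1}\\
\nabla^{\alpha}(dY)_{\alpha\beta}&=k^{2}Y_{\beta}.\label{D2}
\end{align}
\emph{There is at most one pair $\pm X$ if $Y_{+}$ or $Y_{-}$ vanishes, or if the plane field $\mathcal D=\{Y_{+},Y_{-}\}^{\perp}$ is not integrable.}

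\medskip
If $X$ is a solution, the smooth covectors $(\nu\pm T)kX/2\nu$ are roots of $P_{\pm}$. They agree with the chosen roots up to signs, which are constant on the neighborhood. Equation (\ref{D1}) is the trace-reversed form of (\ref{E}), and (\ref{D2}) is (\ref{P}). This proves the characterization in both directions.

The last assertion is immediate if one root vanishes. Otherwise $Y_{+}$ and $Y_{-}$ are independent, and for any solution $\mathcal D=\{Y,\tau Y\}^{\perp}$. In case (a), $\mathcal D$ is spanned by one vector in $\Pi$ and one in $\Pi^{\perp}$. In case (b), $\mathcal D\subset l^{\perp}$. Hence $K$ vanishes on $\mathcal D$ in both cases. For sections $a,b$ of $\mathcal D$,
\begin{equation}\label{sel}
Y\cdot[a,b]=-dY(a,b)=0.
\end{equation}
If both candidates were solutions, $[a,b]$ would be orthogonal to $Y_{+}$ and $Y_{-}$, and $\mathcal D$ would be integrable. This completes the proof. When $\mathcal D$ is not integrable, (\ref{sel}) selects the relative sign.

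\section{The line element field and the Lorenz constraint}
The timelike fields considered in Ref.~\cite{Nash} have no exceptional case, and the constants need not be given in advance. Let $\gamma_{0}\le\gamma_{1}\le\gamma_{2}\le\gamma_{3}$ be the eigenvalues of the Einstein tensor.

\medskip
\noindent\textbf{Line Element Theorem.} \emph{If $X$ is a timelike solution, then $G$ is diagonalizable, its unit timelike eigenvector $n$ belongs to $\gamma_{0}$, and}
\begin{equation}\label{tl}
\gamma_{0}+\gamma_{3}=-2\Lambda,\qquad \gamma_{1}+\gamma_{2}>\gamma_{0}+\gamma_{3}.
\end{equation}
\emph{With $e$ a unit eigenvector for $\gamma_{3}$, and with independent signs,}
\begin{equation}\label{X}
kX=\pm\sqrt{\frac{(\gamma_{1}-\gamma_{0})(\gamma_{2}-\gamma_{0})}{\gamma_{3}-\gamma_{0}}}\;n
\;\pm\sqrt{\frac{(\gamma_{3}-\gamma_{1})(\gamma_{3}-\gamma_{2})}{\gamma_{3}-\gamma_{0}}}\;e.
\end{equation}
\emph{Conversely, let $G$ have these properties for some constant $\Lambda$. Near a regular point, the metric supports a timelike Proca field if and only if one choice $Y$ of the right-hand side of (\ref{X}) satisfies (\ref{D1}) and (\ref{D2}) with a constant $k>0$. The mass is then given by $k^{2}=Y^{\beta}\nabla^{\alpha}(dY)_{\alpha\beta}/(Y\cdot Y)$.}

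\medskip
Indeed, $s<0$ gives $\nu\ge\rho-\frac s2>0$ and $-\rho-\frac s2>-\nu$. Therefore $\lambda_{0}=-\lambda_{3}$ is simple, and $T$ has the first form in (\ref{DEC}). Since $\lambda_{i}=\gamma_{i}+\Lambda$ and $\lambda_{1}+\lambda_{2}=-s$, (\ref{tl}) follows. In the eigenframe, (\ref{Ppm}) reads
\[
P_{-}=\frac{\prod_{i\neq0}(\gamma_{i}-\gamma_{0})}{(\gamma_{3}-\gamma_{0})^{2}}\,n\otimes n,\qquad
P_{+}=\frac{\prod_{i\neq3}(\gamma_{3}-\gamma_{i})}{(\gamma_{3}-\gamma_{0})^{2}}\,e\otimes e,
\]
which gives (\ref{X}). Conversely, the stated properties imply the dominant energy condition, (\ref{alg}), and rank at least two. The right-hand side of (\ref{X}) has squared norm $\gamma_{0}+\gamma_{3}-\gamma_{1}-\gamma_{2}<0$. The Geometrization Theorem finishes the proof.

Commuting covariant derivatives puts (\ref{D2}) in the Lie derivative form emphasized in Ref.~\cite{Nash}:
\[
g^{\alpha\beta}\pounds_{Y}g_{\alpha\beta}=0,\qquad
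\nabla^{\alpha}\pounds_{Y}g_{\alpha\beta}=k^{2}Y_{\beta}+2R_{\beta\lambda}Y^{\lambda}.
\]
By (\ref{X}), these equations now contain no field other than the metric.

The first of them is often enough, for any causal character. Equation (\ref{E}) and the Bianchi identity give
\[
0=K_{\beta}{}^{\lambda}(\nabla^{\alpha}K_{\alpha\lambda}-k^{2}X_{\lambda})+k^{2}X_{\beta}\nabla_{\alpha}X^{\alpha}.
\]
Where $dY\wedge dY\neq0$, the matrix $K$ is invertible, so (\ref{D2}) may be replaced by $\nabla_{\alpha}Y^{\alpha}=0$. The conditions are then of third order in the metric, whereas Rainich's are of fourth order.

\section{Dust and null radiation}
If $T=0$, then $X=0$ by (iii). It remains to treat open sets on which $T$ has rank one. After a nowhere dense set is removed, $T$ is locally of dust type or of null type. In each case the problem reduces to at most one unknown function, which is then eliminated.

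\subsection{Dust}
Let $T=s\,n\otimes n$ with $s>0$. The Bianchi identity makes $n$ geodesic and gives $\nabla_{\alpha}(sn^{\alpha})=0$. Put $h=g+n\otimes n$, and define
\[
\mathcal N^{\alpha\beta}:=h^{\alpha\beta}/s,\qquad
C^{\alpha\beta}:=(\pounds_{n}^{2}-4k^{2})\mathcal N^{\alpha\beta}.
\]
Both tensors are orthogonal to $n$.

\medskip
\noindent\textbf{Dust Theorem.} \emph{Every Proca field satisfies $C^{\alpha\beta}X_{\beta}=0$, and $C$ cannot vanish on an open set.}

\medskip
Choose an orthonormal coframe with $e^{0}(n)=1$ and $X=fe^{3}$, so that $s=k^{2}f^{2}$. Put $a=e^{0}\wedge X$ and $b=fe^{1}\wedge e^{2}$. By (iii), the field strength and its dual are
\begin{equation}\label{KH}
K=k(a\cos\theta+b\sin\theta),\qquad H=k(b\cos\theta-a\sin\theta)
\end{equation}
for some angle $\theta$. The Proca equation is $dH=-k^{2}e^{0}\wedge b$. Cartan's formula gives $\pounds_{n}e^{0}=0$ and
\begin{align*}
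\pounds_{n}X&=k\cos\theta\,X,\\
\pounds_{n}K&=-k\sin\theta\,d\theta\wedge X+k\cos\theta\,K,\\
\pounds_{n}H&=-k\cos\theta\,d\theta\wedge X-k\sin\theta\,K-k^{2}b.
\end{align*}
Differentiate $ka=K\cos\theta-H\sin\theta$ and $kb=K\sin\theta+H\cos\theta$, using $\pounds_{n}a=k\cos\theta\,a$. With a dot denoting $\pounds_{n}$ and $D\theta:=d\theta-\dot\theta e^{0}$, the result is
\[
\dot\theta=2k\sin\theta,\qquad(\pounds_{n}+k\cos\theta)b=-D\theta\wedge X.
\]
The first equation implies $\pounds_{n}D\theta=2k\cos\theta\,D\theta$. Hence
\[
(\pounds_{n}-3k\cos\theta)(\pounds_{n}+k\cos\theta)b=0.
\]
Write $X=\chi\zeta$ with $\dot\chi=k\chi\cos\theta$ and $\pounds_{n}\zeta=0$. Then $b/\chi$ is annihilated by
\[
(\pounds_{n}-2k\cos\theta)(\pounds_{n}+2k\cos\theta)=\pounds_{n}^{2}-4k^{2}.
\]
But $b/\chi$ is the contraction of the vector $\mathcal N\zeta$ with $s\,e^{1}\wedge e^{2}\wedge e^{3}$, and this 3-form is invariant along $n$. Thus $C\zeta=0$.

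Now suppose that $C=0$ on an open set. Use a Lie-dragged spatial frame along a flow line with proper time $t$. The components of $\mathcal N$ are then odd rational functions of $e^{2kt}$. Since $s\sqrt{\det h}$ is constant, $s$ is a constant multiple of $1/\det\mathcal N$ and is also odd. So $h^{-1}=s\mathcal N$ is even, and so is the expansion tensor $\Theta_{\alpha\beta}$. The vorticity $\omega_{\alpha\beta}$ has constant components. The Raychaudhuri equation
\[
\tfrac s2=\Lambda-\dot\Theta-\Theta_{\alpha\beta}\Theta^{\alpha\beta}+\omega_{\alpha\beta}\omega^{\alpha\beta}
\]
therefore equates an odd function with an even one. This contradicts $s>0$ and proves the theorem.

If $C$ has rank three, there is no Proca field. If it has rank two, its spatial kernel and $X\cdot X=s/k^{2}$ give a single candidate $\pm X$, to be tested in (\ref{D1}) and (\ref{D2}).

If $C$ has rank one, choose an orthonormal basis $\epsilon_{1},\epsilon_{2}$ of its spatial kernel. Write $X=fe$ with $f=\sqrt s/k$ and $e=\epsilon_{1}\cos\psi+\epsilon_{2}\sin\psi$, and put $e'=\partial e/\partial\psi$. Differentiating $X\cdot X=s/k^{2}$ along $n$ gives
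\begin{equation}\label{cos}
2k\cos\theta=2\Theta_{\alpha\beta}e^{\alpha}e^{\beta}-\Theta.
\end{equation}
Derivatives of $\psi$ enter $dX$ only through $f\,d\psi\wedge e'$. They enter $\nabla_{\alpha}X^{\alpha}$ only through $f\,e'\cdot\nabla\psi$. Thus (\ref{KH}) and the Lorenz constraint determine all of $d\psi$ in terms of $\psi$ and $\theta$. After substitution, the remaining components of (\ref{KH}) and (\ref{P}) contain no derivatives of $\psi$. By (\ref{cos}), all these expressions are rational in $y=\tan(\psi/2)$ and the single square root $\sin\theta$.

\subsection{Null radiation}
Let $T\neq0$ be of null type, and let $X$ be a solution. Then $X\neq0$ on a dense set, and $X\wedge dX=0$ by (iii). Locally, therefore, $T=\sigma\,d\phi\otimes d\phi$ with $\sigma>0$ and $d\phi$ null, and $X=f\,d\phi$. Since $K$ has form (b), $f$ is constant along the rays of $\nabla\phi$. The Lorenz constraint gives $\square\phi=0$.

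Thus the null direction of $T$ must be twist-free and expansion-free, which are conditions on the metric. Assume that they hold. The Raychaudhuri equation then makes the rays shear-free, and the Bianchi identity makes $\sigma$ constant along them. The rays in each level set of $\phi$ form a surface with a Riemannian metric $q_{ij}$.

In coordinates $(\phi,r,x^{i})$ with $\nabla\phi=\partial_{r}$, one has $\sqrt{-g}=\sqrt q$, and the only independent components of $K^{\alpha\beta}$ are $K^{ir}=q^{ij}\partial_{j}f$. Equations (\ref{E}) and (\ref{P}) are therefore equivalent to
\begin{equation}\label{2d}
|\nabla f|^{2}+k^{2}f^{2}=\sigma,\qquad\Delta f=k^{2}f
\end{equation}
on each of these surfaces. Where $f\neq0$, put $y=k^{2}f^{2}$ and $w=\sigma-y$. Then (\ref{2d}) is equivalent to
\begin{equation}\label{yeq}
|\nabla y|^{2}=4k^{2}yw,\qquad\Delta y=2k^{2}\sigma.
\end{equation}
By (\ref{2d}), $w=|\nabla f|^{2}$ is nonzero on a dense set. There the Gaussian curvature $\kappa$ of $q$ obeys the standard identity
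\[
\kappa=\Delta\ln|\nabla f|-\operatorname{div}\frac{(\Delta f)\nabla f}{|\nabla f|^{2}}
=\frac12\operatorname{div}\frac{\nabla\sigma-2\nabla y}{w}.
\]
Expanding this with (\ref{yeq}) gives
\begin{equation}\label{ric}
3\nabla\sigma\cdot\nabla y=2(\kappa-4k^{2})w^{2}-(\Delta\sigma-12k^{2}\sigma)w+|\nabla\sigma|^{2}.
\end{equation}
If $\nabla\sigma$ vanishes on an open set, then $(4k^{2}-\kappa)w=6k^{2}\sigma$, which leaves at most one candidate for $y$. Where $\nabla\sigma\neq0$, let $Q(y)$ be the right-hand side of (\ref{ric}) divided by $3|\nabla\sigma|^{2}$. Then
\[
dy=Q\,d\sigma\pm\sqrt{\mathcal R}\,{*d\sigma},\qquad
\mathcal R(y):=\frac{4k^{2}yw}{|\nabla\sigma|^{2}}-Q^{2},
\]
where $d$ and $*$ act on the surface and $\phi$ is a parameter. This equation and $\Delta y=2k^{2}\sigma$ together imply (\ref{yeq}).

\subsection{Elimination of the last unknown}
In both remaining cases there is a polynomial $\mathcal R(y)$ that is nonnegative on solutions. Where $\mathcal R>0$, and for a choice of sign of its square root, the field equations take the form
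\begin{equation}\label{pf}
dy=\Xi(y),\qquad A_{j}(y)+B_{j}(y)\sqrt{\mathcal R(y)}=0,\qquad j=1,\dots,m.
\end{equation}
Here $\Xi$ is rational in $y$ and $\sqrt{\mathcal R}$, and $A_{j},B_{j}$ are polynomials whose coefficients are computed from the metric. The integrability conditions of $dy=\Xi$ have the same form and are included in the list. If (\ref{cos}) makes $\sin\theta$ vanish for every $\psi$, no root occurs, and we take $\mathcal R=1$ and $B_{j}=0$.

Off a nowhere dense set, each of $\mathcal R$, $A_{j}$ and $A_{j}^{2}-B_{j}^{2}\mathcal R$ is either a nonzero polynomial at every nearby point or the zero polynomial at every nearby point. Let $\mathcal P$ be the product of the nonzero ones.

\medskip
\noindent\textbf{Elimination Theorem.} \emph{In such a neighborhood, a Proca field exists on some open subset if and only if one of the following holds.}
\begin{enumerate}
\item[(1)] \emph{One of the finitely many roots of $\mathcal P$ gives a solution of (\ref{D1}) and (\ref{D2}) on an open subset.}
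\item[(2)] \emph{For one sign of the square root, all the algebraic equations in (\ref{pf}) hold identically on an open set of points and values of $y$ with $\mathcal R>0$.}
\end{enumerate}
\emph{In case (2) the solutions contain a free constant for dust, and a free function of $\phi$ for null radiation.}

\medskip
Suppose that $y$ is a solution and that (1) fails. Then $\mathcal P(y)\neq0$ at some point, and $\mathcal R>0$ there. Each $A_{j}^{2}-B_{j}^{2}\mathcal R$ vanishes at that point, so it is the zero polynomial. If $A_{j}$ is the zero polynomial, so is $B_{j}$. Otherwise $A_{j}-B_{j}\sqrt{\mathcal R}=2A_{j}\neq0$ at the point, so the other factor $A_{j}+B_{j}\sqrt{\mathcal R}$ vanishes identically nearby. This is (2). Conversely, (1) gives a solution directly, and under (2) the Frobenius theorem solves (\ref{pf}) for arbitrary nearby initial values of $y$.

\section{Symmetries and static black holes}
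A matter field need not share the symmetries of its metric. This question has been studied for Maxwell fields \cite{CNTV} and for scalar fields \cite{GJ,Smo}. For the Proca field, inheritance is a hypothesis of Bekenstein's no-hair theorem \cite{Bek}, of its refinement \cite{Ayon}, and of the recent uniqueness results in Ref.~\cite{Alex}. It was relaxed in Ref.~\cite{HRR} to harmonic time dependence in spherical symmetry. That paper also found rotating black holes with a non-inheriting \emph{complex} field.

Call a spacetime \emph{circular} if it has two commuting Killing vectors that, on a dense set, span timelike planes with integrable orthogonal complements.

\medskip
\noindent\textbf{Inheritance Theorem.} \emph{Let $(g,X)$ solve (\ref{E}) and (\ref{P}), and let $\xi$ be a Killing vector. Then $\pounds_{\xi}X=0$ on the closure of the set where $T$ has rank at least two, and in particular wherever $X$ is timelike. It holds everywhere if the spacetime is static. It also holds everywhere if the spacetime is circular and no open set is filled by null geodesics tangent to the orbits.}

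\medskip
Where the rank is at least two, $\nu$ and $Y_{\pm}=(\nu\pm T)Y/2\nu$ are smooth. The tensors $P_{\pm}$ are preserved by local isometries, so $\pounds_{\xi}(Y_{\pm}\otimes Y_{\pm})=0$. Hence $\pounds_{\xi}Y_{\pm}=0$ wherever $Y_{\pm}\neq0$. The same is true in the interior of the zero set of $Y_{\pm}$, and the first assertion follows by continuity.

If $\pounds_{\xi}X$ is nonzero somewhere, there is thus an open set on which $T=v\otimes v$, with $v\neq0$ either timelike throughout or null throughout. In the static and circular cases, the metric is block diagonal and independent of the orbit coordinates $x^{i}$. The reflection $x^{i}\to-x^{i}$ is an isometry, so $T$ preserves the tangent spaces of the orbits. These contain a timelike vector $\eta$, and $T\eta=(v\cdot\eta)v\neq0$. Therefore $v$ is tangent to the orbits.

A null $v$ is geodesic by the Bianchi identity. It is impossible in the static case and excluded by hypothesis in the circular case. If $v$ is timelike, the dust flow has the form $x^{i}\to x^{i}+t\,a^{i}$, with $a^{i}$ constant on each orbit. Along a flow line, the components of $\mathcal N$ are then constant and those of $\zeta$ are affine in $t$. So $\mathcal N(\zeta,\zeta)$ is a positive polynomial in $t$. By the Dust Theorem it is annihilated by $d^{2}/dt^{2}-4k^{2}$, which is impossible. This proves the theorem.

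\medskip
\noindent\textbf{No-Hair Theorem.} \emph{Let $\Lambda=0$ and $g=-N^{2}dt^{2}+h$ be static on $\mathbb R\times\Sigma$. Suppose that $(\overline\Sigma,h)$ is a smooth Riemannian manifold with a compact, possibly empty, boundary. Suppose that it consists of a compact set and finitely many asymptotically flat ends, in which the scalar curvature $R_{h}$ is $o(r^{-2})$. Let $N$ be bounded and continuous on $\overline\Sigma$, positive on $\Sigma$, and zero on the boundary. Then the only possible real Proca field is $X=0$.}

\medskip
No time dependence, decay or horizon regularity is assumed for $X$. By the Inheritance Theorem, $X=V\,dt+A$ with $V$ and $A$ independent of $t$. The rest is Bekenstein's argument \cite{Bek}, with the boundary terms controlled by curvature as in Ref.~\cite{Ayon}.

Put $\tilde X=-V\,dt+A$ and $J^{\alpha}=K^{\alpha\beta}\tilde X_{\beta}$, and let $E,B$ be the fields measured by the static observers. Equation (\ref{P}) and the Hamiltonian constraint give
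\[
\nabla_{\alpha}J^{\alpha}=|E|^{2}+|B|^{2}+k^{2}\left(V^{2}/N^{2}+|A|^{2}\right)=R_{h}.
\]
The spatial part of $J$ has norm at most $|E||V|/N+|B||A|\le R_{h}/2k$. Integrate $\operatorname{div}_{h}(NJ)=NR_{h}$ over $\Sigma$. The flux vanishes at the boundary because $N\to0$ and $R_{h}$ is bounded. It vanishes at infinity because $r^{2}R_{h}\to0$. Hence $R_{h}=0$, and $X=0$.

\section{Conclusion}
The massive spin-1 field can be eliminated from the Einstein-Proca equations in favor of the metric.
\begin{enumerate}
\item Its algebraic signature is the dominant energy condition together with (\ref{alg}).
\item Where $G+\Lambda g$ has rank at least two, (\ref{rec}) leaves at most two candidates $\pm X$. Equations (\ref{D1}) and (\ref{D2}) are then necessary and sufficient conditions on the metric.
\item A timelike Proca field is the curvature expression (\ref{X}). The line element field that Ref.~\cite{Nash} carries as a separate variable is thereby supplied by the geometry.
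\item Dust and null radiation are decided by finitely many algebraic operations and differentiations.
\item The field inherits all Killing symmetries at rank two or more, and static black holes have no real Proca hair.
\end{enumerate}
The unification is classical. Its existence criteria are local and, as is usual in Rainich theory, apply on a dense open set. Two questions remain open. One is whether both candidates in the Geometrization Theorem can be solutions when $\mathcal D$ is integrable. The other is whether a field of dust type can fail to inherit a symmetry.

\appendix
\section{Three exact solutions}
\paragraph{A timelike field.} For $z>1$, the metric
\[
g=-e^{2zr}dt^{2}+dr^{2}+e^{2r}(dx_{1}^{2}+dx_{2}^{2})
\]
has $\gamma_{0}=3$, $\gamma_{1}=2z+1$ and $\gamma_{2}=\gamma_{3}=z^{2}+z+1$. Equations (\ref{tl}) and (\ref{X}) give $\Lambda=-(z^{2}+z+4)/2$ and $Y=\pm\sqrt{2z-2}\,e^{zr}dt$. Both (\ref{D1}) and (\ref{D2}) reduce to $k^{2}=2z$. The known Lifshitz solution \cite{Tay} is thus recovered from its metric alone.

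\paragraph{Dust.} Let $\Lambda=12k^{2}$ and $t>0$, and put
\[
g=-dt^{2}+e^{4kt}\sum_{i=1}^{3}(1-e^{-6kt})^{2q_{i}}dx_{i}^{2},\qquad X=\sqrt{24}\,e^{-kt}dx_{3},
\]
with $q_{1,2}=(1\pm\sqrt5)/4$ and $q_{3}=\frac12$. Then $\sum q_{i}=\sum q_{i}^{2}=1$. The volume factor is $\mathcal V=e^{6kt}-1$, and the expansion rates are $H_{i}=2k+6kq_{i}/\mathcal V$. With $s=24k^{2}/\mathcal V$, they satisfy the dust equations
\[
\sum_{i<j}H_{i}H_{j}=\Lambda+s,\qquad \mathcal V^{-1}\frac{d}{dt}(\mathcal VH_{i})=\Lambda+\frac s2.
\]
Since $\mathcal Vg^{33}=e^{2kt}$, the Proca equation is $\frac{d}{dt}(e^{2kt}\dot X_{3})=-k^{2}e^{2kt}X_{3}$, which holds. The electric field is parallel to $X$ and $|E|^{2}=k^{2}X\cdot X=s$. Hence the right-hand side of (\ref{E}) is $s\,dt\otimes dt$. A Bianchi I dust metric of the familiar kind \cite{Exact} is therefore also an Einstein-Proca solution.

\paragraph{A non-inheriting wave.} Let $\Lambda=4k^{2}$, let $\alpha(\phi)$ be any smooth function, and put
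\begin{gather*}
g=2\,d\phi\,dr+(4k^{2}r^{2}-\cosh x)\,d\phi^{2}+\frac{dx^{2}+d\varphi^{2}}{4k^{2}\cosh^{2}x},\\
X=f\,d\phi,\qquad f=\sqrt{2\cosh x}\,\cos\!\big(\tfrac{\varphi}{2}+\alpha(\phi)\big),
\end{gather*}
on $\mathbb R^{4}$. The transverse surfaces have Gaussian curvature $\Lambda$, and the metric is a Kundt wave on the Nariai background \cite{PO}. Its Ricci tensor gives
\[
T=\tfrac12\Delta(\cosh x)\,d\phi^{2}=2k^{2}\cosh^{3}x\,d\phi^{2},\qquad
\Delta=4k^{2}\cosh^{2}x\,(\partial_{x}^{2}+\partial_{\varphi}^{2}).
\]
The identity $(\sqrt{\cosh x})''=\frac14(1+\cosh^{-2}x)\sqrt{\cosh x}$ gives $\Delta f=k^{2}f$. Moreover, $f^{2}-\cosh x=\cosh x\cos(\varphi+2\alpha)$ is harmonic, so
\[
|\nabla f|^{2}+k^{2}f^{2}=\tfrac12\Delta f^{2}=2k^{2}\cosh^{3}x.
\]
Thus (\ref{2d}) holds for every $\alpha$, although $\alpha$ does not appear in the metric. The field does not inherit the Killing vector $\partial_{\varphi}$. If $\alpha$ is not constant, it does not inherit $\partial_{\phi}$ either. The rank hypothesis therefore cannot be removed from the Geometrization Theorem or from the first assertion of the Inheritance Theorem.

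\end{document}
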